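# A short proof of the Nguyen–Siconolfi theorem on singular perturbations with a noncompact fast variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Siconolfi studied a singularly perturbed control problem whose fast variable ranges over all of $\mathbb R^M$. They showed that the half-relaxed limits of the value functions are a subsolution and a supersolution of an effective Hamilton–Jacobi equation. Their proof builds correctors by weak KAM theory. We prove the same theorem, under the same hypotheses, from two elementary lemmas. The subsolution property needs no corrector, because the rescaled value functions themselves produce a subsolution of the cell problem. The supersolution property follows from one minimization.

## 1. The theorem

Throughout, $B_R$ is the closed ball of radius $R$ centred at $0$. Let $f,g,\ell$ be continuous on $\mathbb R^N\times\mathbb R^M\times A$, with values in $\mathbb R^N$, $\mathbb R^M$ and $\mathbb R$ respectively. The hypotheses are those of [NS].

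- **(H1)** $A$ is a compact subset of a Euclidean space.
- **(H2)** $f$ and $g$ are $L$-Lipschitz in $(x,y)$, uniformly in $a$, and $|f|\le Q$.
- **(H3)** For each compact $D\subset\mathbb R^N\times\mathbb R^M$ there is $r>0$ such that $B_r\subset\overline{\rm co}\,g(x,y,A)$ for all $(x,y)\in D$.
- **(H4)** $\ell(x,y,a)\to+\infty$ as $|y|\to\infty$, uniformly for $a\in A$ and bounded $x$.
- **(H5)** $u_0:\mathbb R^N\times\mathbb R^M\to\mathbb R$ is continuous and bounded below.

For $\varepsilon>0$ and a measurable $A$-valued control $\alpha$, consider the system
$$
\dot\xi=f(\xi,\eta,\alpha),\qquad \varepsilon\dot\eta=g(\xi,\eta,\alpha),\qquad (\xi(0),\eta(0))=(x,y), \tag{1}
$$
and the value function
$$
V^\varepsilon(x,t,y)=\inf_\alpha\Big\{\int_0^t\ell(\xi,\eta,\alpha)\,d\tau+u_0(\xi(t),\eta(t))\Big\}.
$$
We write $z=(x,t)$ and $\Omega=\mathbb R^N\times(0,\infty)$. The half-relaxed limits of Barles and Perthame [BP] are
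$$
\overline V(z,y)=\limsup_{(\varepsilon,z',y')\to(0,z,y)}V^\varepsilon(z',y'),\qquad
\underline V(z,y)=\liminf_{(\varepsilon,z',y')\to(0,z,y)}V^\varepsilon(z',y').
$$
They are upper and lower semicontinuous, respectively. Sub- and supersolutions are always meant in the viscosity sense. Set
$$
H(x,y,p,q)=\max_{a\in A}\{-p\cdot f(x,y,a)-q\cdot g(x,y,a)-\ell(x,y,a)\},
$$
$$
\overline H(x,p)=\inf\{b\in\mathbb R:\ H(x,y,p,Du(y))=b\text{ has a subsolution }u\text{ in }\mathbb R^M\}. \tag{2}
$$
Let $\bar u_0(x)=\inf_y u_0(x,y)$, and let $(\bar u_0)_\#$ be its lower semicontinuous envelope.

**Theorem** (Nguyen–Siconolfi). *Assume* (H1)–(H5). *Then $\overline H$ is finite, and the following hold.*

(a) *The $V^\varepsilon$ are locally bounded, uniformly in $\varepsilon$. For $t>0$, the functions $\overline V$ and $\underline V$ do not depend on $y$.*

(b) *For every $x_0\in\mathbb R^N$,*
$$
\limsup_{\Omega\ni z\to(x_0,0)}\overline V(z)\le\bar u_0(x_0),\qquad
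\liminf_{\Omega\ni z\to(x_0,0)}\underline V(z)\ge(\bar u_0)_\#(x_0).
$$

(c) *$\overline V$ is a subsolution of $u_t+\overline H(x,D_xu)=0$ in $\Omega$.*

(d) *$\underline V$ is a supersolution of the same equation.*

Parts (b)–(d) are the main results of [NS], Theorems 4.3 and 4.4. Part (a) is their Propositions 2.6 and 2.7. Numbering and comments on proofs refer to the arXiv version.

## 2. Previous work and what is new

**Previous work.** Artstein and Gaitsgory [AG] treated a closely related model by working with trajectories. Their limit Hamiltonian is defined by an infinite-horizon problem on the fast scale, rather than by (2). Alvarez and Bardi [AB1, AB2] developed the PDE approach for periodic fast variables, building on Evans's perturbed test functions [E].

For noncompact fast variables, Feng, Fouque and Kumar [FFK], following Feng and Kurtz, give a convergence criterion that assumes suitable perturbed test functions on both sides. Bardi and Kouhkouh [BK] treat stochastic systems with unbounded data. Cannarsa and Mendico [CM] study rates under smoothness and strict convexity assumptions that exclude the present $H$.

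The only proof I know of the theorem as stated is that of [NS]. It introduces an intrinsic distance for the cell problem and proves that this distance is coercive. It then shows that the Aubry set is nonempty and compact, obtains coercive critical solutions, and deduces the continuity of $\overline H$. Finally, it deforms the distance to build $\varepsilon$-dependent supersolutions and applies a comparison principle. The authors call the upper limit the most demanding part of the analysis.

**What is new.** The contribution is the proof, which makes three simplifications.

1. **Part (c) is proved without solving the cell problem.** By (2), an upper bound for $\overline H$ requires only one subsolution. For a test function $\psi$, we obtain it as a limit of the functions $\varepsilon^{-1}\max_z(V^\varepsilon(z,y)-\psi(z))$, normalized to vanish at $y=0$.
2. **Part (d) is proved without comparison.** We truncate an arbitrary cell subsolution so that it behaves like $-\log|y|$ at infinity, and mollify it. The viscosity inequality itself then keeps the minimum points bounded.
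3. **One steering estimate suffices.** It gives the upper bounds in (a) and (b), the independence of $y$, and the compactness needed in (c).

We use no intrinsic distance, Aubry set, cell supersolution or comparison principle. We also do not need continuity of $\overline H$ or coercivity of $V^\varepsilon$. No result of [NS] is used.

The proof also avoids two delicate points in [NS]. The proof of their Proposition 3.4 uses a global bound on $g$, although (H2) bounds only $f$. The proof of their Theorem 4.4 applies the lower relaxed limit on balls whose radii depend on $\varepsilon$. Here $g$ may grow linearly, and relaxed limits are used only along bounded sequences.

**Borrowed ideas.** Lemma 1 uses the extremal aiming of Krasovskii and Subbotin [KS]. Steering forwards and backwards to eliminate $y$ is the idea of [NS, Proposition 2.7]. Mollifying subsolutions of convex equations is classical; see for example [CIPP]. Confining the extremum points by the equation is the mechanism of [FFK, §4], and the logarithm is a standard containment function; see for example [DK].

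## 3. Preliminaries

We use three textbook facts; see [BCD, Chapters II and III] and [I].

**(F1)** $V^\varepsilon$ is continuous and is a viscosity solution of
$$
V_t+H(x,y,D_xV,\varepsilon^{-1}D_yV)=0\quad\text{in }\Omega\times\mathbb R^M .
$$
For $s,t\ge0$, every trajectory of (1) satisfies the dynamic programming inequality
$$
V^\varepsilon(x,t+s,y)\le\int_0^s\ell(\xi,\eta,\alpha)\,d\tau+V^\varepsilon(\xi(s),t,\eta(s)).
$$
These statements concern a fixed $\varepsilon$. Trajectories from a bounded set then stay bounded on bounded time intervals, so the unboundedness of the data is immaterial.

**(F2)** An upper semicontinuous subsolution of $|Du|\le C$ in an open ball is $C$-Lipschitz there. A locally Lipschitz subsolution of a first-order equation with continuous Hamiltonian satisfies the subsolution inequality almost everywhere.

**(F3)** Viscosity inequalities need only be checked at strict local extrema. If continuous functions $w_j$ converge locally uniformly to $w$, and $w-\phi$ has a strict local maximum at $\bar y$ with $\phi\in C^1$, then for large $j$ the functions $w_j-\phi$ have local maxima at points $y_j\to\bar y$.

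The Hamiltonian $H$ is continuous, and convex in $(p,q)$. By (H3), for every $R$ there are $r_R,C_R>0$ such that
$$
H(x,y,p,q)\ge r_R|q|-C_R\qquad\text{for }|x|,|y|,|p|\le R. \tag{3}
$$
By (H2), $|f|\le Q$ and $|g|\le C(1+|y|)$ for bounded $x$. So (H4) gives, for every $R$,
$$
\sup\big\{H(x,y,p,q):\ |x|,|p|\le R,\ |q|\le 1/|y|\big\}\longrightarrow-\infty\qquad\text{as }|y|\to\infty. \tag{4}
$$

By (3) and (F2), every subsolution in (2) is locally Lipschitz and satisfies its inequality almost everywhere. Hence (3) bounds its level $b$ from below. By (4), $\max_yH(x,y,p,0)$ is finite, and $u=0$ is a subsolution at that level. Thus $\overline H$ is finite.

## 4. Steering: proof of (a) and (b)

**Lemma 1.** *For each $R>0$ there are $r,C>0$ with the following property. Let $\varepsilon>0$, $0\le s\le R$ and $y,y'\in B_R$ satisfy $\varepsilon|y-y'|\le rs$. If either one of $x,x'$ is prescribed in $B_R$, the other can be chosen so that*
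$$
|x-x'|\le Qs\qquad\text{and}\qquad V^\varepsilon(x,t+s,y)\le V^\varepsilon(x',t,y')+Cs\quad\text{for all }t\ge0 .
$$

*Proof.* Let $D=B_{R+QR}\times B_R$, take $r$ from (H3), and put $C=1+\max_{D\times A}|\ell|$. The case $s=0$ is trivial. For $s>0$, set
$$
\gamma(\tau)=y+\tau(y'-y)/s,\qquad v=\varepsilon\dot\gamma\in B_r .
$$

Suppose $x$ is prescribed. Divide $[0,s]$ into $n$ equal steps. We construct a trajectory from $(x,y)$ step by step, writing $e=\eta-\gamma$. At the start of each step, choose $a\in A$ such that
$$
e\cdot\big(g(\xi,\gamma,a)-v\big)\le0,
$$
and use this control throughout the step. Such an $a$ exists because $(\xi,\gamma)\in D$, so that $v\in\overline{\rm co}\,g(\xi,\gamma,A)$.

Since $\varepsilon$ is fixed, these trajectories are bounded and Lipschitz uniformly in $n$. The displayed expression is therefore at most $\Lambda/n$ throughout each step, with $\Lambda$ independent of $n$. Hence
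$$
\frac\varepsilon2\frac{d}{d\tau}|e|^2=e\cdot\big(g(\xi,\eta,a)-v\big)\le L|e|^2+\frac\Lambda n,\qquad e(0)=0 .
$$
By Gronwall's lemma, $\eta\to\gamma$ uniformly as $n\to\infty$. Let $x'$ be a limit point of $\xi(s)$. Passing to the limit in the dynamic programming inequality gives the assertion.

If $x'$ is prescribed, apply the same construction to $(-f,-g)$, which also satisfies (H2) and (H3). Start at $(x',y')$ and follow the segment from $y'$ to $y$. Reversing time gives trajectories of (1) that end at $(x',y')$ and whose fast components converge uniformly to $\gamma$. Let $x$ be a limit point of their initial slow components, and pass to the limit as before. ∎

Here is the form in which we mostly use the lemma. *Let $K\subset\Omega$ be compact and $R>0$. There is $C$ such that, for all small $\varepsilon$, all $z\in K$ and all $y,y'\in B_R$, there are $z^\pm\in\Omega$ with*
$$
|z^\pm-z|\le d,\qquad V^\varepsilon(z^-,y')-d\le V^\varepsilon(z,y)\le V^\varepsilon(z^+,y')+d,\qquad d:=C\varepsilon|y-y'|. \tag{5}
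$$
To see this, enlarge $R$ so that $|x|\le R$ on $K$, and take $s=\varepsilon|y-y'|/r$. For small $\varepsilon$ we have $s<\min\{R,t\}$ for all $(x,t)\in K$. Prescribing $x$ as the initial point gives $z^+=(x',t-s)$. Exchanging $y$ and $y'$ and prescribing $x$ as the final point gives $z^-=(x'',t+s)$.

**Proof of (a).** For $|x|,t\le R$ there is $C=C(R)$ such that, for all $\varepsilon$,
$$
V^\varepsilon(x,t,y)\ge\inf_{|x'-x|\le Qt}\bar u_0(x')-Ct\qquad\text{for all }y\in\mathbb R^M, \tag{6}
$$
$$
V^\varepsilon(x,t,y)\le\max_{|x'-x|\le Qt}u_0(x',y)+Ct\qquad\text{for }y\in B_R. \tag{7}
$$
Inequality (6) holds because $|f|\le Q$ and $\ell$ is bounded below on $B_{R+QR}\times\mathbb R^M\times A$. Inequality (7) is Lemma 1 with $y'=y$ and with $(t,s)$ replaced by $(0,t)$. Together with (H5), they give the local bounds.

Now let $z\in\Omega$ and $y,y'\in\mathbb R^M$. Apply (5), with target $y'$, along an arbitrary sequence $(\varepsilon_j,z_j,y_j)\to(0,z,y)$. Since $z_j^\pm\to z$, we obtain
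$$
\overline V(z,y)\le\overline V(z,y'),\qquad \underline V(z,y)\ge\underline V(z,y').
$$
Exchanging $y$ and $y'$ gives equality in both. ∎

**Proof of (b).** Fix $x_0,y_0$, and let $0<\delta<1$. Consider the open set
$$
t>0,\qquad |x-x_0|+(1+Q)t<\delta,\qquad |y-y_0|<\delta.
$$
On this set, (6) and (7) give
$$
\inf_{|x'-x_0|\le\delta}\bar u_0(x')-C\delta\ \le\ V^\varepsilon\ \le\ \max_{|x'-x_0|,\,|y'-y_0|\le\delta}u_0(x',y')+C\delta,
$$
with $C$ independent of $\varepsilon$ and $\delta$. The same bounds therefore hold there for $\underline V$ and $\overline V$.

Letting $\delta\to0$ gives the second inequality in (b), and also $\limsup_{z\to(x_0,0)}\overline V(z)\le u_0(x_0,y_0)$. By (a), the left side does not depend on $y_0$. Take the infimum over $y_0$. ∎

## 5. The upper limit: proof of (c)

Let $K\subset\Omega$ be a closed ball centred at $z_0=(x_0,t_0)$. Let $\psi\in C^1(\Omega)$ be such that $\overline V-\psi$ vanishes at $z_0$ and is negative elsewhere on $K$. Put $p_0=D_x\psi(z_0)$. By (2), it suffices to find a subsolution of
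$$
H(x_0,y,p_0,Dw)=-\psi_t(z_0)\qquad\text{in }\mathbb R^M. \tag{8}
$$

Choose $(\varepsilon_j,\hat z_j,\hat y_j)\to(0,z_0,0)$ with $V^{\varepsilon_j}(\hat z_j,\hat y_j)\to\overline V(z_0)$, and define
$$
W_j(y)=\max_{z\in K}\big(V^{\varepsilon_j}(z,y)-\psi(z)\big),\qquad
w_j(y)=\frac{W_j(y)-W_j(0)}{\varepsilon_j}.
$$

**Step 1. The maximizers tend to $z_0$, uniformly for bounded $y$.** Let $(y_j)$ be any bounded sequence, and let $z_j$ be any maximizer for $W_j(y_j)$. Apply (5) at $(\hat z_j,\hat y_j)$ with target $y_j$. The resulting points $\hat z_j^+$ tend to $z_0$, so for large $j$
$$
V^{\varepsilon_j}(z_j,y_j)-\psi(z_j)\ \ge\ V^{\varepsilon_j}(\hat z_j^+,y_j)-\psi(\hat z_j^+)\ \ge\ V^{\varepsilon_j}(\hat z_j,\hat y_j)-\psi(\hat z_j)-o(1).
$$
The right side tends to $0$. Since $(y_j)$ is bounded, (a) shows that every limit point $\bar z$ of $(z_j)$ satisfies $\overline V(\bar z)-\psi(\bar z)\ge0$. Hence $z_j\to z_0$.

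**Step 2. A subsequence of $(w_j)$ converges.** Fix $R$. Let $y,y'\in B_R$, and let $z$ be a maximizer for $W_j(y)$. By Step 1, the point $z^+$ given by (5) lies in $K$ once $j\ge j(R)$. Since $\psi$ is Lipschitz on $K$,
$$
W_j(y)\le V^{\varepsilon_j}(z^+,y')-\psi(z^+)+C'\varepsilon_j|y-y'|\le W_j(y')+C'\varepsilon_j|y-y'|,
$$
with $C'$ independent of $j,y,y'$. Thus $w_j$ is $C'$-Lipschitz on $B_R$ for $j\ge j(R)$, and $w_j(0)=0$. By Arzelà–Ascoli and a diagonal argument, a subsequence converges locally uniformly on $\mathbb R^M$ to a function $w$.

**Step 3. The limit is a subsolution of (8).** Let $w-\phi$ have a strict local maximum at $\bar y$, with $\phi\in C^1$. By (F3), $w_j-\phi$ has local maxima at points $y_j\to\bar y$. Let $z_j$ be a maximizer for $W_j(y_j)$. By Step 1, $z_j\to z_0$, so $z_j$ is interior to $K$ for large $j$.

By the definition of $W_j$, the function
$$
V^{\varepsilon_j}(z,y)-\psi(z)-\varepsilon_j\phi(y)
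$$
then has a local maximum at $(z_j,y_j)$. So (F1) gives
$$
\psi_t(z_j)+H\big(x_j,y_j,D_x\psi(z_j),D\phi(y_j)\big)\le0 .
$$
In the limit, $H(x_0,\bar y,p_0,D\phi(\bar y))\le-\psi_t(z_0)$. Thus $w$ is a subsolution of (8), and $\psi_t(z_0)+\overline H(x_0,p_0)\le0$. ∎

## 6. The lower limit: proof of (d)

**Lemma 2.** *Let $b>\overline H(x_0,p_0)$. There is $\chi\in C^1(\mathbb R^M)$ such that*

- *$H(x_0,y,p_0,D\chi(y))\le b$ for all $y$;*
- *$\chi\le0$, and $\chi(y)\to-\infty$ as $|y|\to\infty$;*
- *$|D\chi(y)|\le1/|y|$ for large $|y|$.*

*Proof.* Write $H_0(y,q)=H(x_0,y,p_0,q)$. By (2) and Section 3, there are $b'<b$ and a locally Lipschitz $u$ with $H_0(y,Du)\le b'$ almost everywhere. By (4), there is $R\ge1$ such that
$$
H_0(y,q)\le b'\qquad\text{whenever }|y|\ge R\text{ and }|q|\le1/|y|. \tag{9}
$$
Let $\lambda(y)=\log(1+|y|)$, choose $k>\max_{B_R}(|u|+\lambda)$, and set
$$
v=\min\big\{\max\{u,-k\},\ k-\lambda\big\}.
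$$
Then $v=u$ on $B_R$. At almost every point, $Dv$ is one of $Du$, $0$ and $-D\lambda$. So (9) gives $H_0(y,Dv)\le b'$ almost everywhere in $\mathbb R^M$.

Also $v\le k-\lambda$, with equality wherever $\lambda\ge2k$. Choose $R'\ge R$ so that equality holds for $|y|\ge R'-1$.

Let $\rho_\delta$ be a standard mollifier supported in $B_\delta$, with $\delta<1$, and put $\chi=\rho_\delta*v-k$. Then $\chi\le0$ and $\chi\to-\infty$ at infinity. For $|y|\ge R'$ we have $|D\chi(y)|\le1/|y|$, and so $H_0(y,D\chi(y))\le b'$ by (9).

For $|y|\le R'$, Jensen's inequality gives
$$
H_0(y,D\chi(y))\le\int\rho_\delta(y-y')\,H_0(y,Dv(y'))\,dy'\le b'+o(1)\qquad(\delta\to0).
$$
The error is uniform in $y$, because $Dv$ is essentially bounded on $B_{R'+1}$ and $H_0$ is uniformly continuous on bounded sets. Take $\delta$ small. ∎

**Proof of (d).** Let $K\subset\Omega$ be a closed ball centred at $z_0=(x_0,t_0)$. Let $\psi\in C^1(\Omega)$ be such that $\underline V-\psi$ vanishes at $z_0$ and is positive elsewhere on $K$. Put $p_0=D_x\psi(z_0)$.

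By (6), the $V^\varepsilon$ have a common lower bound on $K\times\mathbb R^M$. After subtracting a large multiple of $|z-z_0|^2$ from $\psi$, we may therefore assume that
$$
V^\varepsilon-\psi\ge1\quad\text{on }\partial K\times\mathbb R^M,\quad\text{for all }\varepsilon. \tag{10}
$$

Fix $b>\overline H(x_0,p_0)$ and take $\chi$ from Lemma 2. Choose $(\varepsilon_j,\hat z_j,\hat y_j)\to(0,z_0,0)$ with $V^{\varepsilon_j}(\hat z_j,\hat y_j)\to\underline V(z_0)$. Since $\chi\to-\infty$, the function
$$
F_j(z,y)=V^{\varepsilon_j}(z,y)-\psi(z)-\varepsilon_j\chi(y)
$$
attains its minimum over $K\times\mathbb R^M$ at some point $(z_j,y_j)$. Since $\chi\le0$,
$$
V^{\varepsilon_j}(z_j,y_j)-\psi(z_j)\le F_j(z_j,y_j)\le F_j(\hat z_j,\hat y_j)\longrightarrow0. \tag{11}
$$
By (10), $z_j$ is interior to $K$ for large $j$. So (F1) gives
$$
\psi_t(z_j)+H\big(x_j,y_j,D_x\psi(z_j),D\chi(y_j)\big)\ge0. \tag{12}
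$$

The sequence $(y_j)$ is bounded. Otherwise, (4) and the bound on $D\chi$ would make the left side of (12) tend to $-\infty$ along a subsequence.

We may thus assume that $(z_j,y_j)\to(\bar z,\bar y)$. By (11) and (a), $\underline V(\bar z)-\psi(\bar z)\le0$, so $\bar z=z_0$. Passing to the limit in (12) gives
$$
0\le\psi_t(z_0)+H(x_0,\bar y,p_0,D\chi(\bar y))\le\psi_t(z_0)+b .
$$
Let $b\downarrow\overline H(x_0,p_0)$. This proves (d) and completes the proof of the theorem. ∎

## 7. Complement: properties of $\overline H$

The following properties are also established in [NS]. They were not needed above, but follow quickly.

**Proposition.** *The infimum in (2) is attained, and $\overline H$ is continuous in $(x,p)$ and convex in $p$.*

*Proof.* Let $(x_n,p_n,b_n)\to(x,p,b)$, and let $u_n$ be subsolutions of the corresponding cell problems, with $u_n(0)=0$. By (3) and (F2) they are locally equi-Lipschitz. By (F3), a subsequential limit is a subsolution for $(x,p,b)$. So the set of triples admitting a subsolution is closed. This gives attainment and lower semicontinuity.

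Let $b>\overline H(x_0,p_0)$ and take $\chi$ from Lemma 2. Using (4) for large $|y|$ and uniform continuity for the remaining $y$, we get
$$
\overline H(x,p)\le\sup_yH(x,y,p,D\chi(y))\le b+o(1)\qquad\text{as }(x,p)\to(x_0,p_0).
$$
This gives upper semicontinuity.

Finally, take $\chi_i$ from Lemma 2 for $b_i>\overline H(x,p_i)$, $i=1,2$, and let $\theta\in[0,1]$. Since $H$ is convex in $(p,q)$, the function $\theta\chi_1+(1-\theta)\chi_2$ is a subsolution for the momentum $\theta p_1+(1-\theta)p_2$ at level $\theta b_1+(1-\theta)b_2$. This gives convexity. ∎
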